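\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\bar{\mathcal{A}}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

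\title[Sharp spectral selectors on lens spaces]{Sharp spectral selectors on lens spaces and shortening of the standard Reeb flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Givental's non-linear Maslov index on a lens space to a subadditive and self-dual index with values in a totally ordered group. It gives a family of spectral selectors for every contact form, extending the sequence of Allais, Arlove and Sandon. The triangle inequality, Poincar\'e duality and the Lusternik--Schnirelmann property hold for this family with no parity assumption and no rounding. On lens spaces of odd order and large dimension, no sequence indexed by the integers has these properties. As an application, the standard Reeb flow is a geodesic at all times for the discriminant and oscillation norms if and only if the weights are equal.
\end{abstract}

\maketitle

\section{Introduction}

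Fix an integer $k\geq2$ and positive integers $\uw=(w_1,\dots,w_n)$ prime to $k$. Let the generator of $\Z_k$ act on $\CC^n$ by multiplying $z_j$ by $e^{2\pi\ii w_j/k}$, and let $L=L_k^{2n-1}(\uw)$ be the lens space $\Sp^{2n-1}/\Z_k$. The form $\sum x_jdy_j-y_jdx_j$ induces the standard contact form $\alpha_0$ on $L$. By a contact form we always mean the product of $\alpha_0$ with a positive function.

We write $\cG$ for the universal cover of the identity component of the contactomorphism group of $L$. An isotopy representing $\phi\in\cG$ lifts to an isotopy of $\Sp^{2n-1}$ starting at the identity, whose time-one map we call $\bar\phi$. As in \cite{EP}, $\phi\leq\psi$ means that a non-negative contact isotopy represents $\psi\phi^{-1}$. The class of the Reeb flow of $\alpha$ up to time $T$ is $r^\alpha_T\in\cG$, and $r_T=r_T^{\alpha_0}$. For $\theta\in\R^n$, the class of the isotopy $z_j\mapsto e^{2\pi\ii t\theta_j}z_j$, $t\in[0,1]$, is $\rho_\theta$. Thus $r_{2\pi}=\rho_{(1,\dots,1)}$.

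A discriminant point of a contactomorphism is a fixed point at which the contact form is preserved. Let $\Delta^\alpha_T(\phi)\subset\Sp^{2n-1}$ be the set of discriminant points of $\overline{r^\alpha_{-T}\phi}$. Its elements are the translated points of $\bar\phi$ of translation $T$, and
\[
\bA_\alpha(\phi)=\{\,T\in\R\mid\Delta^\alpha_T(\phi)\neq\emptyset\,\}
\]
is the action spectrum of $\bar\phi$.

The non-linear Maslov index $\mu\colon\cG\to\Z$ is due to Givental \cite{Giv} for $k=2$ and to Granja, Karshon, Pabiniak and Sandon \cite{GKPS} in general. From it Allais, Arlove and Sandon \cite[Theorem 1.1]{AAS} obtained a non-decreasing sequence of spectral selectors
\[
\sigma_j(\phi)=\inf\{\,T\mid\mu(r_{-T}\phi)\leq-j\,\}\in\bA_{\alpha_0}(\phi),\qquad j\in\Z.
\]
Write $\lceil\cdot\rceil_P$ and $\lfloor\cdot\rfloor_P$ for rounding up and down to $P\Z$, and $T_{\uw}$ for the period of the Reeb flow of $\alpha_0$. The triangle inequality and the Poincar\'e duality of \cite{AAS} are
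\begin{gather}
\sigma_{j+l}(\phi\psi)\leq\sigma_j(\phi)+\lceil\sigma_l(\psi)\rceil_{T_{\uw}},\label{eq:oldtri}\\
\lceil\sigma_j(\phi)\rceil_{T_{\uw}}=-\lfloor\sigma_{-j-2n+1}(\phi^{-1})\rfloor_{T_{\uw}},\label{eq:oldPD}
\end{gather}
where \eqref{eq:oldtri} requires $k$ or $j$ to be even. Parity enters a second time: when exactly two selectors $\sigma_j$ and $\sigma_{j+1}$ coincide, infinitely many translated points are obtained only if $k$ is even or $j$ is odd.

We remove both parity assumptions and the rounding in \eqref{eq:oldtri} and \eqref{eq:oldPD}, and we allow any contact form. To do so we enlarge the set of indices. Let $p$ be the smallest prime factor of $k$. The \emph{genus} \cite{Sch} of a free $\Z_p$-space is the least $m$ for which it maps equivariantly to the $m$-fold join $\Z_p^{*m}$. For a compact metric space it exceeds the covering dimension by at most one.

\begin{thm}[Sharp spectral selectors]\label{thm:main}
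There are a totally ordered abelian group $\Gamma$, which contains $\Z$ as an ordered subgroup and equals $\Z$ if $k$ is even, and for every contact form $\alpha$ a non-decreasing family of maps
\[
\{\,c_s=c_s^\alpha\colon\cG\to\R,\ s\in\Gamma\,\}
\]
with the properties below. We put $c_{s+}=\inf_{t>s}c_t$.
\begin{enumerate}[(i)]
\item \emph{Spectrality}: $c_s(\phi)\in\bA_\alpha(\phi)$.

\item \emph{Normalization}: $c_s(\id)=0$ for $-2n<s\leq0$.

\item \emph{Relation with translated points}: if $c_s(\phi)=c_{s+m}(\phi)=T$ for an integer $m\geq1$, then $\Delta^\alpha_T(\phi)$ has genus at least $m+1$. In particular it is infinite, and its covering dimension is at least $m$.

\item \emph{Non-degeneracy}: if $c_{-2n+1}(\phi)=c_0(\phi)=0$, then $\bar\phi$ is the identity.

\item \emph{Composition with the Reeb flow}: $c_s(r^\alpha_T\phi)=c_s(\phi)+T$.

\item \emph{Periodicity}: $c_s(\rho_\lambda\phi)=c_{s+2(\lambda_1+\dots+\lambda_n)}(\phi)$ for $\lambda\in\Z^n$. In particular $c^{\alpha_0}_{s+2n}=c^{\alpha_0}_s+2\pi$.

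\item \emph{Monotonicity}: $\phi\leq\psi$ implies $c_s(\phi)\leq c_s(\psi)$.

\item \emph{Continuity}: $c_s$ is $\mathcal C^1$-continuous, and if $H_t$ generates $\phi\psi^{-1}$ with respect to $\alpha$, then
\[
\int_0^1\min H_t\,dt\leq c_s(\phi)-c_s(\psi)\leq\int_0^1\max H_t\,dt.
\]

\item \emph{Triangle inequality}: for all $s,t\in\Gamma$,
\[
c_{s+t}(\phi\psi)\leq c_s(\phi)+c_t(\psi).
\]

\item \emph{Conjugation invariance}: $c_s^\alpha(\psi\phi\psi^{-1})=c_s^{\psi^*\alpha}(\phi)$, and the sign of $c^\alpha_s(\phi)$ is independent of $\alpha$. If the Reeb flow of $\alpha$ is $P$-periodic, then $\lceil c_s\rceil_P$ and $\lfloor c_s\rfloor_P$ are conjugation invariant.

\item \emph{Poincar\'e duality}:
\[
c_s(\phi)=-c_{(-s-2n)+}(\phi^{-1}).
\]

\item \emph{Comparison}: $\sigma_{2j}=c^{\alpha_0}_{2j}$ and $\sigma_{2j+1}=c^{\alpha_0}_{(2j)+}$ for $j\in\Z$.
\end{enumerate}
\end{thm}

For even $k$ we have $c_{s+}=c_{s+1}$ and $c_j^{\alpha_0}=\sigma_j$. For every $k$, properties (xi) and (xii) show that \eqref{eq:oldPD} holds without rounding.

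Some selectors without rounding were known. The order invariants $c_\pm$ of Allais and Arlove \cite{AA} satisfy an exact triangle inequality and duality, but are not shown there to be spectral. Arlove \cite[Proposition 3.3]{Ar1} removed the ceiling for $\sigma_0$ when the first factor is represented by strict contactomorphisms. Cant, Kilgore and Zhang \cite{CKZ} used equivariant Floer cohomology to construct one spectral, monotone and subadditive invariant for each Reeb flow on a class of quotients that includes lens spaces. It plays the role of our $c_0^\alpha$. In Theorem~\ref{thm:main} the rounding disappears for a simple reason, the conjugation invariance of the index. The parity assumptions are a more serious matter, because for odd $p$ the cohomological index on which $\mu$ is built is not additive under joins, as Gomes and Granja proved \cite{GG}.

One would prefer a sequence indexed by $\Z$ that is self-dual and satisfies the triangle inequality for all indices. This is impossible in general, even if rounding is allowed.

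\begin{thm}[Integer indices do not suffice]\label{thm:nogo}
For every odd $k\geq3$ there is $n_0$ such that the following holds for all $n\geq n_0$ and all weights. There is no non-decreasing sequence of continuous monotone maps $c_j\colon\cG\to\R$, $j\in\Z$, with
\[
c_j(\phi)\in\bA_{\alpha_0}(\phi),\qquad c_0(\id)=0,\qquad c_j(r_T\phi)=c_j(\phi)+T,\qquad c_{j+2n}=c_j+2\pi,
\]
that satisfies \eqref{eq:oldtri} and \eqref{eq:oldPD}, with $c$ in place of $\sigma$, for all $j$ and $l$.
\end{thm}

On these lens spaces, therefore, $\Gamma\neq\Z$, and the selectors $\sigma_j$ violate \eqref{eq:oldtri} for some odd $j$. Our proof gives no information in low dimensions.

\begin{rmk}
If $\bar\phi$ has finitely many translated points for $\alpha_0$, then by (iii) and (vi) the numbers $c_1(\phi),\dots,c_{2n}(\phi)$ are distinct modulo $2\pi$. So there are always at least $2n$ translated points on $L$. This is the optimal bound of Allais \cite{All}, which is not recovered in \cite[Remark 1.3]{AAS}.
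\end{rmk}

\begin{rmk}
In (iv) one cannot conclude that $\phi=\id$. On $L_k^3(1,q)$ with $q\not\equiv\pm1$ modulo $k$, the element $\rho_{(1,-1)}$ has the same selectors as $\id$, by (vi). It is non-trivial, since the identity component of the isometry group is the diagonal torus, and its inclusion in the identity component of the diffeomorphism group is a homotopy equivalence \cite{HKMR}. Hence the spectral pseudonorm of \cite[Section 5]{AAS} can be degenerate, a point left open there.
\end{rmk}

Our application concerns the discriminant and oscillation norms $\nu_{\dis}$ and $\nu_{\osc}$ of Colin and Sandon \cite{CS}. For $T>0$ the isotopy $\{r_{Tt}\}_{t\in[0,1]}$ has discriminant and oscillation length $\lfloor kT/2\pi\rfloor+1$. It is called a geodesic if this number is the norm of $r_T$. It is proved in \cite{AAS} that it is a geodesic when the weights are equal; see \cite{Ar2} for Zoll flows on strongly orderable manifolds. For other weights, \cite[Remark 4.2]{AAS} gives the lower bound $\lfloor T/T_{\uw}\rfloor+1$ and asks whether the flow can be shortened.

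For $0<j<k$ let $\lambda^j\in(0,1)^n$ be the vector of fractional parts of $j\uw/k$. For $i\neq j$ define $v_{ij}\in\{1,\dots,k-1\}$ by $w_i+v_{ij}w_j\equiv0$ modulo $k$. Put
\begin{gather*}
a(x)=\min_{0<j<k}\langle\lambda^j,x\rangle,\qquad
\mathcal P=\Big\{\,x\in\R^n_{\geq0}\ \Big|\ \sum x_i=1,\ x_j\leq v_{ij}x_i\text{ for all }i\neq j\,\Big\},\\
a_{\uw}=a(1,\dots,1),\qquad b_{\uw}=1/\min_{\mathcal P}a.
\end{gather*}
The number $a_{\uw}$ is the minimal age of a non-trivial element of $\Z_k\subset U(n)$.

\begin{thm}[Norm of the standard Reeb flow]\label{thm:reeb}
Let $\nu$ be $\nu_{\dis}$ or $\nu_{\osc}$. For $T>0$,
\[
\left\lfloor\frac{n}{a_{\uw}}\,\frac{T}{2\pi}\right\rfloor+1\ \leq\ \nu(r_T)\ \leq\ b_{\uw}\,\frac{T}{2\pi}+o(T),
\]
and $b_{\uw}<k$ unless all the weights are congruent modulo $k$. If every weight is congruent to $w_1$ or $-w_1$, then
\[
\nu(r_T)=\frac{n}{a_{\uw}}\,\frac{T}{2\pi}+O(1).
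\]
\end{thm}

For equal weights $a_{\uw}=n/k$, and the lower bound is that of \cite{AAS}. We thus obtain the following answer to their question.

\begin{cor}[Shortening of the standard Reeb flow]
The isotopy $\{r_{Tt}\}_{t\in[0,1]}$ is a geodesic for $\nu_{\dis}$, or for $\nu_{\osc}$, for every $T>0$ if and only if all the weights are congruent modulo $k$. Otherwise it is a geodesic for neither norm once $T$ is large.
\end{cor}

For example, on $L^3_k(1,k-1)$ both norms of $r_T$ are $T/\pi+O(1)$, whatever $k$ is. The last statement of Theorem~\ref{thm:reeb} covers all lens spaces with $k\in\{2,3,4,6\}$. For general weights we do not determine the exact growth rate.

Section~\ref{sec:index} constructs $\Gamma$ and the refined index. Theorems~\ref{thm:main}, \ref{thm:nogo} and \ref{thm:reeb} are proved in Sections~\ref{sec:selectors}, \ref{sec:nogo} and \ref{sec:reeb} respectively. Statements of \cite{AAS} are numbered as in the arXiv version.

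\section{The refined non-linear Maslov index}\label{sec:index}

In this section equivariance refers to $\Z_p\subset\Z_k$. A \emph{conical function} is an invariant function $F$ on a space $E=(\CC^n)^N$, $N\geq0$, that is positively homogeneous of degree two and $\mathcal C^1$ with Lipschitz differential. We identify conical functions that differ by an equivariant linear isomorphism, and we set
\[
\dim F=\dim_\R E,\qquad A_F=\{F<0\}\cap\Sp(E),
\]
where $\Sp(E)$ is the unit sphere. The cohomological index $\ind F$ is the dimension of the image of $H^*(B\Z_p;\Z_p)$ in the \v Cech cohomology of $(\{F\leq0\}\cap\Sp(E))/\Z_p$. We call $F$ \emph{regular} if it has no critical point except the origin. We use two known facts.
\begin{itemize}
\item[(I1)] The number $\ind(F\oplus G)-\ind F-\ind G$ lies in $\{-1,0,1\}$. It vanishes if $p=2$ or if one of $\ind F$, $\ind G$ is even (\cite[Corollary 3.15]{GKPS}, \cite[Lemma 2.1]{AAS}).
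\item[(I2)] If $F$ is regular, then $\ind F+\ind(-F)=\dim F$ (\cite[Lemma 2.10]{AAS}).
\end{itemize}

The next proposition makes the index additive. The construction resembles that of Hom's ordered group of knot Floer complexes \cite{Hom}.

\begin{prop}\label{prop:gamma}
There are a totally ordered abelian group $\Gamma\supset\Z$, in which every element lies between two integers, and a class $[F]\in\Gamma$ for every regular conical function $F$, such that:
\begin{enumerate}[(a)]
\item $[F\oplus G]=[F]+[G]$ and $[F]+[-F]=\dim F$;
\item for every even integer $j$, the differences $[F]-j$ and $\ind F-j$ have the same sign; if $p=2$, then $\Gamma=\Z$ and $[F]=\ind F$;
\item if there is an equivariant map $A_F\to A_G$, then $[F]\leq[G]$;
\item $[F]\leq\gen(A_F)$;
\item $[G]=[F]$ if $G$ is regular and uniformly close enough to $F$ on the unit sphere.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the pairs $x=(F,j)$ with $F$ regular and $j\in2\Z$. They form a commutative monoid under $(F,j)+(G,l)=(F\oplus G,j+l)$. Put
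\[
I(x)=\ind F+j,\qquad x^*=(-F,-j-\dim F).
\]
Then $*$ is an additive involution, and $I(x^*)=-I(x)$ by (I2). As $x+x^*$ is fixed by $*$, we get $I(x+x^*)=0$. By (I1) it follows that
\begin{equation}\label{eq:cancel}
I(y+x+x^*)=I(y)\quad\text{for all }x,y.
\end{equation}
Moreover $I(x)\leq0$ and $I(y)\leq0$ imply $I(x+y)\leq0$. Indeed, either one of the two values is even and they add, or both are at most $-1$ and the error in (I1) is absorbed.

Define $x\preceq y$ by $I(x+y^*)\leq0$. This relation is total because $I(y+x^*)=-I(x+y^*)$. It is transitive by the last observation and \eqref{eq:cancel}. By \eqref{eq:cancel} again, $x\preceq y$ is equivalent to $x+z\preceq y+z$. Identifying $x$ and $y$ when $x\preceq y\preceq x$, we obtain a totally ordered abelian group $\Gamma$ in which $x^*$ represents the opposite of $x$. Let $[F]$ be the class of $(F,0)$. Identify $j\in2\Z$ with the class of $(0,j)$, where $0$ is the function on the zero space. Then (a) and the first part of (b) hold by construction, and each element of $\Gamma$ lies between two even integers.

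If $F$ is regular, then for some $\delta>0$ its negative gradient flow on the sphere maps $\{F\leq\delta\}$ equivariantly into $\{F\leq-\delta\}$. Hence an equivariant map $A_F\to A_G$ gives $\ind F\leq\ind G$. Next, there are equivariant maps in both directions between $A_{F\oplus G}$ and the join $A_F*A_G$. One is the inclusion of the join. The other is the normalization of
\[
(z,z')\mapsto\big(\max(-F(z),0)\,z,\ \max(-G(z'),0)\,z'\big).
\]
So an equivariant map $A_F\to A_G$ induces one from $A_{F\oplus(-G)}$ to $A_{G\oplus(-G)}$, and
\[
\ind\big(F\oplus(-G)\big)\leq\ind\big(G\oplus(-G)\big)=\dim G.
\]
This is (c). If $|F-G|<\delta$ on the sphere, the gradient flow of $F$ maps $A_G$ into $A_F$ and $A_F$ into $A_G$, which gives (e).

Choose a regular $F_\circ$ on $\CC^n$ such that $A_{F_\circ}$ consists of $p$ disjoint balls permuted by $\Z_p$. Since $\Z_p*\Z_p$ is a connected graph, $\ind(F_\circ\oplus F_\circ)=2$, and so $2[F_\circ]=2$. Thus $m\mapsto m[F_\circ]$ extends the embedding of $2\Z$ to an order-preserving embedding of $\Z$. If $A_F$ has genus $m$, it maps to $A_{F_\circ\oplus\dots\oplus F_\circ}$, with $m$ summands, and (d) follows from (c). Finally, for $p=2$ the map $I$ is additive and induces an isomorphism $\Gamma\to\Z$ taking $[F_\circ]$ to $1$.
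\end{proof}

Let $\cG^*$ be the set of $\phi\in\cG$ for which $\bar\phi$ has no discriminant point. It is invariant under inversion and conjugation. An isotopy $\{\phi_t\}$ representing $\phi$ lifts to a homogeneous Hamiltonian isotopy of $\CC^n\smallsetminus\{0\}$, and by definition
\[
\mu(\phi)=\ind F_0-\ind F_1,
\]
where $F_t$ is a based family of conical generating functions for this lift. We need only the following properties of based families, all of which are recalled in \cite[Section 2]{AAS}.
\begin{itemize}
\item[(G1)] Based families exist. They are unique up to adding non-degenerate invariant quadratic forms in new variables and composing with fibre-preserving $(\Z_p\times\R_{>0})$-equivariant homeomorphisms \cite[Propositions 2.14 and 2.20]{GKPS}. The function $F_1$ is regular exactly when $\phi\in\cG^*$.
\item[(G2)] For odd $p$, the index of $F_0$ and that of any invariant quadratic form are even \cite[Remark 3.13]{GKPS}.
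\item[(G3)] If $G_t$ is a based family for $\{\psi_t\}$, an explicit composition formula gives a based family $G_t\sharp F_t$ for $\{\phi_t\psi_t\}$. It restricts to $G_t\oplus F_t$ on an invariant linear subspace, and $\ind(G_0\sharp F_0)=\ind G_0+\ind F_0$ \cite[Propositions 2.10 and 2.26, Lemma 4.2]{GKPS}.
\item[(G4)] The family $-F_t$ is a based family for $\{\phi_t^{-1}\}$, and $\ind F_0+\ind(-F_0)=\dim F_0+2n$ \cite[proof of Proposition 2.11]{AAS}.
\item[(G5)] If the isotopy is non-negative on $[\frac12,1]$, one can choose $F_t$ with $F_1\geq F_{1/2}$ \cite[Proposition 2.23]{GKPS}.
\end{itemize}
Based families are constructed by cutting the isotopy into small pieces and applying the composition formula. For a smooth one-parameter family of isotopies they can therefore be chosen continuously in the parameter, with the same $F_0$.

We identify a function $H$ on $L$ with its $\Z_k$-invariant extension to $\CC^n$ that is homogeneous of degree two. The contact flow of $H$ with respect to $\alpha_0$ defines $\phi^t_H\in\cG$ and lifts to the flow $\Phi^t$ of $\dot z=\frac{\ii}{2}\nabla H$. Discriminant points of $\overline{\phi^t_H}$ correspond to non-zero fixed points of $\Phi^t$. If $H$ is regular, then $\phi_H^\epsilon\in\cG^*$ for all small $\epsilon>0$, because $\Phi^\epsilon(z)=z+\frac{\ii\epsilon}{2}\nabla H(z)+O(\epsilon^2)$ on the sphere. This holds uniformly over compact families of regular functions.

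\begin{prop}[Refined non-linear Maslov index]\label{prop:mu}
The formula $\hmu(\phi)=\ind F_0-[F_1]$ defines a map $\hmu\colon\cG^*\to\Gamma$. It has the following properties, where all arguments of $\hmu$ are assumed to be in $\cG^*$.
\begin{enumerate}[(i)]
\item \emph{Invariance}: $\hmu$ is constant along smooth paths in $\cG^*$, and hence conjugation invariant.
\item \emph{Triangle inequality}: $\hmu(\phi\psi)\leq\hmu(\phi)+\hmu(\psi)$.
\item \emph{Poincar\'e duality}: $\hmu(\phi)+\hmu(\phi^{-1})=2n$.
\item \emph{Monotonicity}: $\phi\leq\psi$ implies $\hmu(\phi)\leq\hmu(\psi)$.
\item \emph{Small elements}: $\hmu(\phi_H^\epsilon)=[-H]$ for $H$ regular and $\epsilon>0$ small.
\item \emph{Comparison}: for even $j$, the differences $\hmu(\phi)-j$ and $\mu(\phi)-j$ have the same sign.
\item \emph{Rotations}: $\hmu(\rho_\theta)=2\sum\lceil\theta_i\rceil$, and $\hmu(\rho_\lambda\phi)=\hmu(\phi)+2\sum\lambda_i$ for $\lambda\in\Z^n$.
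\end{enumerate}
\end{prop}

\begin{proof}
We refer to the parts (a)--(e) of Proposition~\ref{prop:gamma}. For a non-degenerate invariant quadratic form $Q$ we have $[Q]=\ind Q$, by (G2) and (b). Adding $Q$ therefore raises both $\ind F_0$ and $[F_1]$ by $\ind Q$. The homeomorphisms in (G1) change neither term, by (c). So $\hmu$ depends only on the isotopy. By (e) it is constant in smooth families of isotopies whose classes stay in $\cG^*$. This shows that $\hmu$ is well defined, and proves (i).

By (G3), (c) and (a) we have $[G_1\sharp F_1]\geq[G_1]+[F_1]$, which gives (ii). Property (iii) follows from (G4) and (a), property (iv) from (G5) and (c), and property (vi) from (G2) and (b).

For small $\epsilon$ the isotopy $\{\phi_H^{\epsilon t}\}$ has a based family on $\CC^n$ itself, with $F_0=0$ and
\[
\nabla F_1\big(\tfrac12(z+\Phi^\epsilon(z))\big)=-\ii\,\big(\Phi^\epsilon(z)-z\big).
\]
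Hence $2F_1/\epsilon$ tends to $H$ uniformly on the sphere. By (e) and (a), $\hmu(\phi_H^\epsilon)=2n-[H]=[-H]$, which is (v).

Applied to small diagonal rotations, the composition formula gives a based family for $\rho_\theta$ that is a direct sum of $n$ families of quadratic forms, the $i$-th depending only on $\theta_i$. The index is additive on quadratic forms, and $\mu(r_T)=2n\lceil T/2\pi\rceil$ by \cite[Proposition 2.12]{AAS}. So
\[
\mu(\rho_\theta)=\frac1n\sum\mu(r_{2\pi\theta_i})=2\sum\lceil\theta_i\rceil.
\]
This number is even, so it equals $\hmu(\rho_\theta)$ by (vi). For $\lambda\in\Z^n$ and small $\epsilon>0$, (i) and (ii) give
\[
\hmu(\rho_\lambda\phi)=\hmu(r_{-\epsilon}\rho_\lambda\phi)\leq2\sum\lambda_i+\hmu(\phi).
\]
The same inequality for $-\lambda$ and $\rho_\lambda\phi$ completes the proof of (vii).
\end{proof}

\section{Spectral selectors}\label{sec:selectors}

Fix a contact form $\alpha$. The following fact is standard.

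\begin{lemma}\label{lem:sard}
The set $\bA_\alpha(\phi)$ is closed and has measure zero.
\end{lemma}

\begin{proof}
It is closed because the sphere is compact. Fix $T_0$ and put $\psi=r^\alpha_{-T_0}\phi$. Let $\bar\alpha$ be the lift of $\alpha$, and write $\bar\psi^*\bar\alpha=e^g\bar\alpha$. The graph $\{(x,\bar\psi(x),g(x))\}$ is Legendrian in $\Sp^{2n-1}\times\Sp^{2n-1}\times\R$ for the form $\pi_2^*\bar\alpha-e^\theta\pi_1^*\bar\alpha$, whose Reeb flow is that of $\bar\alpha$ on the second factor. Identify a neighborhood of the graph of the identity, with this form, with a neighborhood of the zero section in $(J^1\Sp^{2n-1},dz-\lambda_{\mathrm{can}})$. If $T\in\bA_\alpha(\phi)$ is close to $T_0$, the graph of $\bar\psi$ contains a point with zero covector and $z=T-T_0$. This is a critical point of the restriction of $z$ to the graph, so Sard's theorem applies.
\end{proof}

For $s\in\Gamma$ define
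\[
c_s(\phi)=\inf\{\,T\in\R\smallsetminus\bA_\alpha(\phi)\mid\hmu(r^\alpha_{-T}\phi)\leq-s\,\}.
\]
The function $T\mapsto\hmu(r^\alpha_{-T}\phi)$ is non-increasing. Since $r^\alpha_C\geq r_{2\pi}$ for some $C>0$, it drops by at least $2n$ whenever $T$ grows by at least $C$, by Proposition~\ref{prop:mu}~(iv) and (vii). Every element of $\Gamma$ lies between two integers, so $c_s(\phi)$ is finite. It is clearly non-decreasing in $s$. We now verify the properties in Theorem~\ref{thm:main}.

\subsection*{Spectrality}
If $c_s(\phi)$ were outside the closed set $\bA_\alpha(\phi)$, then $\hmu(r^\alpha_{-T}\phi)$ would be constant for $T$ near $c_s(\phi)$, contrary to the definition. It follows that, for $T\notin\bA_\alpha(\phi)$,
\begin{equation}\label{eq:char}
c_s(\phi)<T\iff\hmu(r^\alpha_{-T}\phi)\leq-s,\qquad
c_{s+}(\phi)<T\iff\hmu(r^\alpha_{-T}\phi)<-s.
\end{equation}
Such $T$ are dense by Lemma~\ref{lem:sard}, so these equivalences determine the selectors.

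\subsection*{Normalization}
By Proposition~\ref{prop:mu}~(v), $\hmu(r^\alpha_{-\epsilon})=0$ and $\hmu(r^\alpha_\epsilon)=2n$ for small $\epsilon>0$. Now apply \eqref{eq:char}.

\subsection*{Relation with translated points}
We modify the map near its discriminant set and apply the triangle inequality; compare \cite{How} for Hamiltonian diffeomorphisms. Suppose that $c_s(\phi)=c_{s+m}(\phi)=T$ and that $\Delta=\Delta^\alpha_T(\phi)$ has genus at most $m$. An equivariant map $\Delta\to\Z_p^{*m}$ extends to a $\Z_k$-invariant neighborhood $W$ of $\Delta$. Write $\alpha_0=f\alpha$, so that $r^\alpha_t=\phi^t_f$. Choose a regular function $H$ on $L$ with $H=2f$ near $\Delta$ and $A_{-H}\subset W$. Propositions~\ref{prop:gamma}~(d) and \ref{prop:mu}~(v) give $\hmu(\phi_H^\epsilon)\leq m$ for small $\epsilon>0$.

Put $\psi=r^\alpha_{-T}\phi$, take $\epsilon$ small with $T\pm\epsilon\notin\bA_\alpha(\phi)$, and consider the path
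\[
\psi_u=\phi^\epsilon_{(1-u)H+2uf}\;r^\alpha_{-\epsilon}\,\psi,\qquad u\in[0,1].
\]
Since $\bar\psi$ fixes $\Delta$ pointwise, there is an open neighborhood $W'$ of $\Delta$, independent of $u$ and of small $\epsilon$, on which $\bar\psi_u=\overline{r^\alpha_\epsilon\psi}$. So $\bar\psi_u$ has no discriminant point in $W'$. On the compact complement of $W'$ the map $\bar\psi$ has none, and hence neither has $\bar\psi_u$ if $\epsilon$ is small. The path thus lies in $\cG^*$, and
\[
\hmu(r^\alpha_\epsilon\psi)=\hmu(\phi_H^\epsilon\,r^\alpha_{-\epsilon}\psi)\leq m+\hmu(r^\alpha_{-\epsilon}\psi)\leq m-(s+m)=-s.
\]
The last inequality uses $c_{s+m}(\phi)<T+\epsilon$. By \eqref{eq:char} we get $c_s(\phi)<T-\epsilon$, a contradiction.

\subsection*{Non-degeneracy}
By the previous property, $\Delta^\alpha_0(\phi)$ has genus at least $2n$. The complement of a $\Z_p$-orbit in $\Sp^{2n-1}$ retracts equivariantly to a complex of dimension $2n-2$, and so has genus at most $2n-1$. Hence $\Delta_0^\alpha(\phi)$ is the whole sphere.

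\subsection*{Composition with the Reeb flow, periodicity and monotonicity}
The first is immediate from the definition. The second follows from Proposition~\ref{prop:mu}~(vii), since the class $\rho_\lambda$ of a loop is central in $\cG$. The third follows from Proposition~\ref{prop:mu}~(iv).

\subsection*{Continuity}
Let $T_-=\int_0^1\min H_t\,dt$ and $T_+=\int_0^1\max H_t\,dt$. Then $r^\alpha_{T_-}\psi\leq\phi\leq r^\alpha_{T_+}\psi$, and the estimate follows from (v) and (vii). It implies $\mathcal C^1$-continuity, because elements $\mathcal C^1$-close to the identity are generated by uniformly small Hamiltonians \cite[Section 3]{AAS}.

\subsection*{Triangle inequality}
Take $T>c_s(\phi)$ and $T'>c_t(\psi)$ such that $T$, $T'$ and $T+T'$ avoid the spectra of $\phi$, $\psi$ and $\phi\psi$ respectively. The element $r^\alpha_{-T-T'}\phi\psi$ is conjugate to $(r^\alpha_{-T}\phi)(\psi r^\alpha_{-T'})$, and $\psi r^\alpha_{-T'}$ is conjugate to $r^\alpha_{-T'}\psi$. Therefore
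\[
\hmu(r^\alpha_{-T-T'}\phi\psi)\leq\hmu(r^\alpha_{-T}\phi)+\hmu(r^\alpha_{-T'}\psi)\leq-s-t,
\]
and $c_{s+t}(\phi\psi)<T+T'$. By Lemma~\ref{lem:sard} we may let $(T,T')$ tend to $(c_s(\phi),c_t(\psi))$.

\subsection*{Conjugation invariance}
The element $r^{\psi^*\alpha}_{-T}\phi=\psi^{-1}r^\alpha_{-T}\psi\phi$ is conjugate to $r^\alpha_{-T}\psi\phi\psi^{-1}$, which gives the formula. If $\beta$ is another contact form and $t>0$, then $r^\beta_{t'}\leq r^\alpha_t$ and $r^\beta_{-t'}\geq r^\alpha_{-t}$ for small $t'>0$. By \eqref{eq:char} and the monotonicity of $\hmu$, if $c^\alpha_s(\phi)$ is negative, or positive, then so is $c^\beta_s(\phi)$. The sign is thus independent of the form, and hence conjugation invariant. If the Reeb flow is $P$-periodic, then $r^\alpha_{-NP}$ is central for every integer $N$. So the sign of $c_s(\phi)-NP=c_s(r^\alpha_{-NP}\phi)$ is conjugation invariant too.

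\subsection*{Poincar\'e duality}
The element $r^\alpha_T\phi^{-1}$ is conjugate to the inverse of $r^\alpha_{-T}\phi$. For $T\notin\bA_\alpha(\phi)$, Proposition~\ref{prop:mu}~(iii) and \eqref{eq:char} give
\[
c_s(\phi)<T\iff\hmu(r^\alpha_T\phi^{-1})\geq s+2n\iff c_{(-s-2n)+}(\phi^{-1})\geq-T.
\]

\subsection*{Comparison}
By Proposition~\ref{prop:mu}~(vi), $\mu\leq-2j$ is equivalent to $\hmu\leq-2j$ on $\cG^*$, and $\mu\leq-2j-1$ is equivalent to $\hmu<-2j$. Since $\mu(r_{-T}\phi)$ is non-increasing in $T$ \cite[Proposition 2.12]{AAS}, the infimum defining $\sigma_j$ can be taken over $T\notin\bA_{\alpha_0}(\phi)$. Now \eqref{eq:char} gives (xii), and Theorem~\ref{thm:main} is proved.

\section{Non-existence of sharp selectors indexed by the integers}\label{sec:nogo}

In this section equivariance refers to $G=\Z_k$. We show that a sequence as in Theorem~\ref{thm:nogo} would give an integer index for invariant subsets of the sphere. We then construct a subset whose index has to lie strictly between $3$ and $4$. The letters $V$, $V'$ and $V_i$ denote complex coordinate subspaces of $\CC^n$.

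\begin{lemma}\label{lem:iota}
Suppose that a sequence $c_j$ has the properties listed in Theorem~\ref{thm:nogo}. Then one can assign an integer $\iota(Z)$ to each closed invariant set $Z\subset\Sp^{2n-1}$ so that:
\begin{enumerate}[(a)]
\item $\iota(Z\cup Z')\leq\iota(Z)+\iota(Z')$;
\item if $Z\subset\Sp(V)$ maps equivariantly to $Z'\subset\Sp(V')$ and $V\perp V'$, then $\iota(Z)\leq\iota(Z')$;
\item $\iota(\Sp(V))=\dim_\R V$;
\item if $Z_i\subset\Sp(V_i)$ and the $V_i$ are pairwise orthogonal, then $\iota(Z_1*\dots*Z_r)\geq\sum\iota(Z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an index on $\cG$.} Define the integer $\fm(\phi)$ by
\[
\fm(\phi)\leq-j\iff c_j(\phi)\leq0.
\]
The function $\fm$ is monotone, and it is subadditive by \eqref{eq:oldtri}. By spectrality and continuity it is constant along paths in $\cG^*$. We also have $\fm(r_{2\pi}\phi)=\fm(\phi)+2n$, and $\fm(r_{-\epsilon}\phi)=\fm(\phi)$ for small $\epsilon>0$. Normalization and subadditivity give $\fm(\id)=0$. For $\phi\in\cG^*$, \eqref{eq:oldPD} says that $c_j(\phi)\leq0$ if and only if $c_{-j-2n+1}(\phi^{-1})>0$. This means that $\fm(\phi)+\fm(\phi^{-1})=2n$. For $\lambda\in\Z^n$ we deduce
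\[
\fm(\rho_\lambda)=\fm(r_{-\epsilon}\rho_\lambda)=2n-\fm(r_\epsilon\rho_{-\lambda})=2n-\fm(r_{2\pi-\epsilon}\rho_{-\lambda})=-\fm(\rho_{-\lambda}).
\]
Applying subadditivity twice, we get
\begin{equation}\label{eq:loop}
\fm(\rho_\lambda\phi)=\fm(\rho_\lambda)+\fm(\phi)\qquad(\lambda\in\Z^n,\ \phi\in\cG).
\end{equation}
Let $d(V)$ be the value of $\fm$ on the loop that rotates $V$ once and fixes $V^\perp$. Then $d$ is additive and $d(\CC^n)=2n$.

\emph{Step 2: definition of $\iota$.} For a regular function $H$ on $L$ put $\iota(H)=\fm(\phi_H^\epsilon)$, with $\epsilon>0$ small. This number is constant along paths of regular functions, vanishes if $H<0$, and satisfies $\iota(H)+\iota(-H)=2n$. Viewing functions on the sphere, we claim that for regular $H$, $K$, $K'$,
\begin{equation}\label{eq:cover}
\{H\geq0\}\subset\{K>0\}\cup\{K'>0\}\quad\Longrightarrow\quad\iota(H)\leq\iota(K)+\iota(K').
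\end{equation}
There are positive functions $u,u'$ on $L$ with $uK+u'K'>H$: locally constants will do, and a partition of unity glues them. The isotopy $\phi^t_{uK}\phi^t_{u'K'}$ has Hamiltonian $uK+u'K'+O(t)$, so $\phi_H^\epsilon\leq\phi^\epsilon_{uK}\phi^\epsilon_{u'K'}$ for small $\epsilon$. As $\iota(uK)=\iota(K)$ and $\iota(u'K')=\iota(K')$, the claim follows. Taking $H$ and $K'$ negative shows that $\iota(K)\geq0$.

Let $\iota(Z)$ be the minimum of $\iota(H)$ over the regular $H$ that are positive on $Z$. It is monotone under inclusion and invariant under smooth isotopies of $L$. By Sard's theorem, $Z$ has arbitrarily small neighborhoods $\{H\geq0\}$ with $H$ regular and positive on $Z$. So \eqref{eq:cover} gives (a).

If a regular $H$ is positive on $Z\cap Z'$, choose regular $K$ and $K'$, positive on $Z$ and $Z'$ respectively, with $\{K\geq0\}\cap\{K'\geq0\}\subset\{H>0\}$. Applying \eqref{eq:cover} to $-H$, $-K$ and $-K'$ yields
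\begin{equation}\label{eq:inter}
2n-\iota(Z\cap Z')\leq\big(2n-\iota(Z)\big)+\big(2n-\iota(Z')\big).
\end{equation}

For (b), let $H$ be regular and positive on $Z'$. Approximate the given map by the restriction to $Z$ of a smooth equivariant map $f\colon\Sp(V)\to V'$. The maps $z\mapsto(z+uf(z))/|z+uf(z)|$, $u\geq0$, are equivariant embeddings of $\Sp(V)$, and for large $u$ they send $Z$ into $\{H>0\}$. Isotopy extension in $L$ gives $\iota(Z)\leq\iota(H)$.

\emph{Step 3: suspension.} Let $V'=V^\perp$. We prove that
\begin{equation}\label{eq:susp}
\iota\big(Z*\Sp(V')\big)\geq\iota(Z)+d(V')\quad\text{for }Z\subset\Sp(V),\qquad\iota(\Sp(V'))=d(V').
\end{equation}
Both statements are clear if $V$ or $V'$ is zero. Otherwise use coordinates $(z,z')\in V\oplus V'$. Let $F$ be a $G$-invariant function on $V$, homogeneous of degree two, smooth and without critical points away from $0$. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
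\[
F_\delta(z,z')=\chi\big(\delta|z'|^2/|z|^2\big)F(z),\qquad H_\pm=F_\delta\pm|z'|^2.
\]
For small $\delta$, the derivative of $F_\delta$ with respect to $|z'|^2$ is at most $\frac12$ in absolute value. Hence $H_\pm$ are regular. The flow of $F_\delta$ commutes with the rotations of $z'$, and it turns $z'$ with angular speed at most $\frac12$.

Compose the time-$\epsilon$ map of this flow with the rotation of $z'$ by an angle $\tau\in[\epsilon,2\pi-\epsilon]$. The result multiplies $z'$ by $e^{\ii\vartheta}$ with $0<\vartheta<2\pi$, and on $V$ it is the time-$\epsilon$ map of $F$. For small $\epsilon$ it therefore has no non-zero fixed point. As $\tau$ varies we get a path in $\cG^*$ from $\phi^\epsilon_{H_+}$ to the product of $\phi^\epsilon_{H_-}$ with the loop rotating $V'$. By \eqref{eq:loop},
\[
\iota(H_+)=\iota(H_-)+d(V').
\]
Taking $F=-|z|^2$ gives $\iota(\Sp(V'))\leq d(V')$.

Now let $H$ be regular and positive on $Z*\Sp(V')$. On the subset $\{H\leq0\}$ of the sphere we have $|z|\geq c$ for some $c>0$, and $z/|z|$ stays in a compact invariant set $Y$ disjoint from $Z$. Choose $F$ positive on $Z$ and less than $-1/c^2$ on $Y$, and take $\delta\leq c^2$ small. Then $\{H_+\geq0\}\subset\{H>0\}$, and $H_-$ is positive on $Z$. Thus $\iota(H)\geq\iota(H_+)\geq\iota(Z)+d(V')$. This is the first part of \eqref{eq:susp}, and the case $Z=\emptyset$ completes the second.

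\emph{Step 4: conclusion.} The coordinate circles map equivariantly to one another, so by (b) and \eqref{eq:susp} all coordinate lines have the same value of $d$. This value is $2$, which proves (c). For (d), let $V_0=(V_1\oplus\dots\oplus V_r)^\perp$ and $Z_0=\emptyset$. Then $Z_1*\dots*Z_r=\bigcap_{i=0}^r Z_i*\Sp(V_i^\perp)$. By \eqref{eq:inter} and \eqref{eq:susp},
\[
2n-\iota(Z_1*\dots*Z_r)\leq\sum_{i=0}^r\big(\dim_\R V_i-\iota(Z_i)\big)=2n-\sum_{i=1}^r\iota(Z_i).\qedhere
\]
\end{proof}

Let $g$ generate $G$, and put $R=\Z[G]$, $t=g-1$ and $N=1+g+\dots+g^{k-1}$. For an $R$-module $M$, the elements of $NM$ are called \emph{norms}. Tensor products are over $\Z$, with the diagonal action. Recall from \cite{Bro} that $M^G/NM$ is killed by $k$. If $\beta$ generates $H^2(G;\Z)$, then multiplication by $\beta^j$ is a natural isomorphism $M^G/NM\to H^{2j}(G;M)$ for $j\geq1$.

\begin{lemma}\label{lem:nilp}
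Let $v\in M^G$. Suppose that for every prime $\ell\mid k$ some tensor power of $v$ is a norm modulo $\ell$. Then $v^{\otimes r}$ is a norm for all large $r$.
\end{lemma}

\begin{proof}
The tensor product of a norm and an invariant element is a norm. So the order of $v^{\otimes(r+1)}$ modulo norms divides that of $v^{\otimes r}$, and it suffices to find for each $\ell\mid k$ a power whose order is prime to $\ell$. Replacing $v$ by a power, write $v=Nx+\ell y$. Then $v^{\otimes r}\equiv\ell^{r-1}(\ell y^{\otimes r})$ modulo norms. The element $\ell y^{\otimes r}$ is invariant, because $\ell(gy-y)=0$. The class of $v^{\otimes r}$ is thus divisible by $\ell^{r-1}$ in a group killed by $k$, and its order is prime to $\ell$ for large $r$.
\end{proof}

\begin{lemma}\label{lem:complex}
If $k$ is odd, there are a finite free $G$-complex $A$ of dimension $3$, an odd integer $r$, and equivariant maps
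\[
\Sp^{3r}\to A^{*r}\qquad\text{and}\qquad A^{*2r}\to\Sp^{8r-3},
\]
for any free linear actions on the two spheres.
\end{lemma}

\begin{proof}
A free complex of dimension $d$ maps equivariantly to any free linear $d$-sphere, so the choice of the actions is irrelevant. Give $E=\Sp^\infty$ the scalar action and its usual cell structure. Each cellular chain group is $R$, the differentials are $t,N,t,\dots$, and the odd skeleta $E^{(d)}$ are spheres.

For a prime $\ell\mid k$, let $\ell q=\ell^m$ be the largest power of $\ell$ dividing $k$. By the Chinese remainder theorem, choose $h\in R$ with $h\equiv t^q$ modulo $\ell$ for each such $\ell$. The skeleton $E^{(2)}$ is simply connected, with $\pi_2=\ker N=tR\cong R/(N)$. Let $A$ be obtained from it by attaching a free orbit of $3$-cells along $th$. Then $A$ is simply connected, and
\[
Q:=\pi_2(A)\cong R/(N,h),\qquad M:=H^3(A;\Z)\cong R/(th).
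\]
In $\FF_\ell[g]$ the polynomial $N$ is $t^{\ell q-1}$ times a polynomial prime to $t$. Hence
\[
Q/\ell Q=\FF_\ell[t]/(t^q),\qquad M/\ell M=\FF_\ell[t]/(t^{q+1}).
\]

\emph{The first map.} Let $e\in H^3(G;Q)$ be the primary obstruction to an equivariant map $E\to A$. The join $A^{*r}$ is $(3r-2)$-connected, with $\pi_{3r-1}=Q^{\otimes r}$. The primary obstruction to a section of a fibrewise join is the cup product of the primary obstructions of the factors \cite{Sch}. So an equivariant map $E^{(3r)}\to A^{*r}$ exists as soon as $e^r=0$ in $H^{3r}(G;Q^{\otimes r})$.

We claim that $e^2$ vanishes modulo each $\ell\mid k$. We have $Q/\ell Q=\FF_\ell[G/K]$, where $K$ is the subgroup of index $q$. Its tensor square is a sum of copies of $\FF_\ell[G/K]$, so by Shapiro's lemma restriction to $K$ is injective on cohomology with these coefficients. The group $K$ acts trivially on $Q/\ell Q$, and $H^3(K;\FF_\ell)$ is spanned by one class $\eta$. Thus $e$ restricts to $\eta\otimes y$ for some $y$. Since $\ell$ is odd, $\eta^2=0$, and the claim follows.

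Write $e^2=\beta^3v$ with $v\in(Q\otimes Q)^G$. Then $v$ is a norm modulo each $\ell$, and Lemma~\ref{lem:nilp} shows that $e^r=0$ for all large $r$. For odd $r$ we have $E^{(3r)}=\Sp^{3r}$, and we obtain the first map.

\emph{The second map.} Extend the identity of $E^{(2)}$ to an equivariant map $\pi\colon A\to E^{(3)}=\Sp^3$ that is multiplication by $h$ on $3$-chains. It pulls the generator of $H^3(\Sp^3;\Z)$ back to the class $u\in M^G$ of $h$.

We show that $u^{\otimes j}$ is a norm modulo $\ell$ for $j=m(\ell-1)$. The module $(M/\ell M)^{\otimes j}$ is the local ring
\[
B=\FF_\ell[t_1,\dots,t_j]/(t_1^{q+1},\dots,t_j^{q+1}),
\]
on which $g$ acts as multiplication by $\gamma=\prod(1+t_i)$. The element $u^{\otimes j}=(t_1\cdots t_j)^q$ belongs to every non-zero ideal of $B$. The norms form the ideal generated by $(\gamma-1)^{\ell q-1}$, whose part of lowest degree is
\[
\Big(\sum_it_i\Big)^{\ell^m-1}=\prod_{b=0}^{m-1}\Big(\sum_it_i^{\ell^b}\Big)^{\ell-1}.
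\]
The right side is a product of $j$ sums. A monomial obtained by taking a different variable from each sum has coefficient $((\ell-1)!)^m\neq0$, and its exponents are at most $q$. So the ideal of norms is non-zero and contains $u^{\otimes j}$. By Lemma~\ref{lem:nilp}, $u^{\otimes r}$ is a norm for all large $r$.

Put $Y=A^{*r}$ and $d=\dim Y=4r-1$. Then $H^d(Y;\Z)=M^{\otimes r}$, and $\pi^{*r}\colon Y\to\Sp^d=E^{(d)}$ pulls a generator back to $u^{\otimes r}$. Let $f$ be an equivariant cellular approximation of this map. We try to extend $f\colon Y^{(d-1)}\to E^{(d-1)}$ equivariantly over $Y$, allowing changes on the $(d-1)$-cells. Since $\pi_{d-1}(E^{(d-1)})\cong R/(N)$, the obstruction is the class of $f_\#\colon C_d(Y)\to R$ reduced modulo $N$. Top-degree cohomology is right exact in the coefficients, and $H^d(Y/G;R)=H^d(Y;\Z)$. The obstruction is therefore the class of $u^{\otimes r}$ in
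\[
H^d\big(Y/G;R/(N)\big)=M^{\otimes r}/NM^{\otimes r},
\]
which vanishes for large $r$. So $A^{*r}$ maps equivariantly to $E^{(4r-2)}$. Then $A^{*2r}$ maps to $E^{(4r-2)}*E^{(4r-2)}$, which has dimension $8r-3$ and hence maps to $\Sp^{8r-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Take $A$ and $r$ from Lemma~\ref{lem:complex}, let $n\geq n_0=12r$, and suppose that the sequence exists. Up to equivariant homotopy equivalence, we may assume that $A/G$ is a simplicial complex of dimension $3$. Choose pairwise orthogonal $V_1,\dots,V_{2r}$ of complex dimension $4$. The complex $A$ maps equivariantly to each $7$-sphere $\Sp(V_i)$. By general position in the quotient we may take this map to be an embedding, with image $A_i$. By Lemma~\ref{lem:iota}~(b), the integer $\iota(A_i)$ does not depend on $i$.

The orthogonal complement of $\bigoplus V_i$ contains coordinate spheres of dimensions $8r-3$ and $3r$. The second map of Lemma~\ref{lem:complex}, with (d), (b) and (c), gives
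\[
2r\,\iota(A_1)\leq\iota(A_1*\dots*A_{2r})\leq8r-2.
\]
The first map covers $\Sp^{3r}$ by $r$ closed invariant sets, the $i$-th being the set where the $i$-th join coordinate is at least $1/r$. Each of them maps equivariantly to $A_1$. By (c), (a) and (b),
\[
3r+1\leq r\,\iota(A_1).
\]
Thus $3<\iota(A_1)<4$, a contradiction.
\end{proof}

\section{Shortening of the standard Reeb flow for the discriminant and oscillation norms}\label{sec:reeb}

We recall the definitions from \cite{CS}. A contact isotopy $\{\phi_t\}$ of $L$ is \emph{embedded} if $\phi_t\phi_s^{-1}$ has no discriminant point on $L$ whenever $s\neq t$. Let $\cD$, $\cD_+$ and $\cD_-$ be the sets of classes of embedded, embedded non-negative and embedded non-positive isotopies. The norm $\nu_{\dis}$ is the word norm for $\cD$. The set $\cD_+\cup\cD_-$ also generates $\cG$. Among the factorizations of $\phi$ in this set, let $N_\pm(\phi)$ be the least number of factors from $\cD_\pm$. Then $\nu_{\osc}=N_++N_-$.

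We write $\|\cdot\|$ for the word norm for $\cD_+\cup\cD_-$. It is symmetric and conjugation invariant, and it dominates both $\nu_{\dis}$ and $\nu_{\osc}$.

\subsection*{The lower bound}
We run the argument of \cite[Section 4]{AAS} with a contact form adapted to the weights. Choose $\lambda=\lambda^j$ with $\sum\lambda_i=a_{\uw}$, and put $\alpha=\alpha_0/\sum\lambda_i|z_i|^2$. Then $r^\alpha_\tau=\rho_{\tau\lambda/2\pi}$, so the Reeb flow of $\alpha$ is $2\pi$-periodic on $L$.

If $\phi\in\cD$, then $c_0^\alpha(\phi)<2\pi$. Otherwise $c^\alpha_0$ would take the value $2\pi$ at some positive time along an embedded isotopy, and spectrality would give a discriminant point on $L$. If $\phi\in\cD_-$, then $c^\alpha_0(\phi)\leq0$. On the other hand, for $\tau\notin\bA_\alpha(r_T)$,
\[
\hmu(r^\alpha_{-\tau}r_T)=2\sum_i\Big\lceil\frac{T-\tau\lambda_i}{2\pi}\Big\rceil\geq\frac{nT-\tau a_{\uw}}{\pi},
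\]
so $c_0^\alpha(r_T)\geq nT/a_{\uw}>0$. By the triangle inequality, both $\nu_{\dis}(r_T)$ and $N_+(r_T)$ are strictly greater than $nT/(2\pi a_{\uw})$. This is the lower bound in Theorem~\ref{thm:reeb}.

\subsection*{The upper bound}
We shall split the Reeb flow into a flow without short closed orbits and flows whose supports can be displaced arbitrarily often. A smooth function $h$ on $\R^n_{\geq0}\smallsetminus\{0\}$, homogeneous of degree one, is viewed as a Hamiltonian through $x_i=|z_i|^2$. Its flow is $z_i\mapsto e^{\ii t\partial_ih(x)}z_i$, so $\phi^T_{h+h'}=\phi^T_h\phi^T_{h'}$.

\begin{lemma}\label{lem:slow}
If all $\partial_ih$ are positive and $h\leq\kappa a$, then $\|\phi_h^T\|\leq\kappa T/2\pi+1$ for $T>0$.
\end{lemma}

\begin{proof}
Suppose that a point of $L$ over $x$ is fixed at a time $\tau>0$. Then for some $0\leq j<k$ we have $\tau\partial_ih(x)/2\pi\equiv jw_i/k$ modulo $1$ whenever $x_i>0$. These numbers are positive, so they are at least $\lambda^j_i$ if $j\neq0$, and at least $1$ if $j=0$. Euler's formula gives $\tau h(x)\geq2\pi a(x)$, and so $\tau\geq2\pi/\kappa$. Cutting $[0,T]$ into $\lfloor\kappa T/2\pi\rfloor+1$ equal parts therefore gives positive embedded isotopies.
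\end{proof}

By a \emph{ball} we mean the image in $L$ of a closed Euclidean ball centered at the origin of $(\R^{2n-1},dz-y\,dx)$, under a coorientation preserving contact embedding of a neighborhood. The next lemma adapts the proof in \cite{CS} that the discriminant norm of Euclidean space is bounded.

\begin{lemma}\label{lem:balls}
If $f\in\cG$ is represented by an isotopy supported in the interior of a finite disjoint union of balls, then $\|f\|\leq2$.
\end{lemma}

\begin{proof}
Choose a contact form $\alpha$ equal to $dz-y\,dx$ on each ball. Let $\epsilon>0$ be smaller than half of each radius and than the periods of the closed Reeb orbits of $\alpha$. For $0<c<1$, a contact isotopy of $L$ realizes the dilation $(x,y,z)\mapsto(cx,cy,c^2z)$ on all the balls. Conjugating by it, we may assume that the isotopy $\{f_t\}$ is supported in the dilated balls, and that its Hamiltonian and the $z$-component of its vector field are $O(c^2)$.

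For small $c$ the isotopy $g_t=r^\alpha_{\epsilon t}f_t$ is positive. We check that it is embedded. Suppose that $g_t(\zeta)=g_s(\zeta)$ with $s<t$. If $\zeta$ is outside the dilated balls, it lies on a closed Reeb orbit of period at most $\epsilon$, which is impossible. Otherwise, comparing $z$-coordinates gives $\epsilon(t-s)=O(c^2)(t-s)$, which is impossible for small $c$. So $f=r^\alpha_{-\epsilon}g_1$ has norm at most $2$.
\end{proof}

We combine this with fragmentation \cite{Ban} and with the displacement trick of Sikorav \cite{Sik}, in the commutator form used in \cite{BIP}.

\begin{lemma}\label{lem:displace}
There is a constant $C$, depending only on $L$, with the following property. For every $H$ supported in the interior of a compact set $K\subset L$ there is $\tau>0$ such that
\[
\|\phi_H^T\|\leq2\|\psi\|+C\Big\lceil\frac{T}{m\tau}\Big\rceil
\]
for all $T>0$, $m\geq1$ and $\psi\in\cG$ for which $K,\psi(K),\dots,\psi^{m-1}(K)$ are pairwise disjoint.
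\end{lemma}

\begin{proof}
Moving one Darboux chart of the sphere by $U(n)$, we find a constant $\Lambda$ such that, for small $\epsilon$, each metric $\epsilon$-ball of $L$ lies in the interior of a ball of diameter at most $\Lambda\epsilon$. Take these balls for the points of a maximal $\epsilon$-separated set. By a volume count, each meets fewer than $C_0$ others, with $C_0$ independent of $\epsilon$. They thus split into $C_0$ families of pairwise disjoint balls. Keep only the balls that meet the support of $H$; for small $\epsilon$ they lie in $K$.

Write $H=\sum H_i$, with $H_i$ supported in the interior $W_i$ of the union of the $i$-th family. For $t$ up to some $\tau>0$, the isotopy $(\phi^t_{H_1+\dots+H_{i-1}})^{-1}\phi^t_{H_1+\dots+H_i}$ is supported in $W_i$. Hence $f=\phi_H^{T/m}$ is a product of $C_0\lceil T/(m\tau)\rceil$ elements $g$, each supported in the interior of a disjoint union of balls in $K$.

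The elements $f_j=\psi^jf\psi^{-j}$, $0\leq j<m$, are represented by isotopies with disjoint supports, so they commute. Their product is the product of the corresponding elements $\prod_j\psi^jg\psi^{-j}$, each of which has norm at most $2$ by Lemma~\ref{lem:balls}. Finally, with $b=\prod_jf_j^{\,m-1-j}$,
\[
\phi_H^T=f^m=(b\psi b^{-1}\psi^{-1})\,f_0f_1\cdots f_{m-1}.
\]
The commutator has norm at most $2\|\psi\|$, so $C=2C_0$ will do.
\end{proof}

For $i\neq j$ let $U_{ij}=\{|z_j|^2>v_{ij}|z_i|^2\}\subset L$. These sets correspond to infinitely long probes in the sense of McDuff \cite{McD}. See \cite{MP} for displacement of toric fibres in contact manifolds.

\begin{lemma}\label{lem:probe}
For every compact $K\subset U_{ij}$ and every $m$ there is $\psi\in\cG$ such that $K,\psi(K),\dots,\psi^{m-1}(K)$ are pairwise disjoint. If $v_{ij}=1$, then $\|\psi\|$ can be bounded independently of $K$ and $m$.
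\end{lemma}

\begin{proof}
Put $v=v_{ij}$ and $D=|z_j|^2-v|z_i|^2$. On the preimage of $U_{ij}$ in the sphere use the coordinates
\[
\theta=\arg z_j,\qquad u_i=z_ie^{\ii v\theta}/\sqrt D,\qquad u_l=z_l/\sqrt D\quad(l\neq i,j).
\]
They identify it with $\Sp^1\times\CC^{n-1}$. Writing $u_l=\xi_l+\ii\eta_l$, the form $\alpha_0/D$ becomes $d\theta+\sum_{l\neq j}(\xi_ld\eta_l-\eta_ld\xi_l)$. The function $u_i$ is $\Z_k$-invariant by the choice of $v$. So $\partial_{\xi_i}-\eta_i\partial_\theta$ descends to a complete contact vector field on $U_{ij}$, whose flow translates the function $\xi_i$. Take a time longer than the oscillation of $\xi_i$ on $K$. Cutting off the Hamiltonian outside a large compact set gives $\psi$.

Suppose now that $v=1$. The group $\Z_k$ acts on $\zeta_\pm=z_i\pm\bar z_j$ by the same character, so $H=|\zeta_-|^2$ is invariant. Its linear flow fixes $\zeta_-$ and the $z_l$ with $l\neq i,j$, sends $\zeta_+$ to $\zeta_++2\ii t\zeta_-$, and preserves $D=-\operatorname{Re}(\zeta_+\bar\zeta_-)$. Since $\zeta_-\neq0$ where $D>0$, the ratio $D/|z|^2$ tends to zero along the flow, uniformly for initial points over $K$. Hence $\phi_H^t(K)\cap K=\emptyset$ for all $t\geq t_0$, for some $t_0>0$, and we take $\psi=\phi_H^{t_0}$. The equivariant linear symplectic maps $(\zeta_+,\zeta_-)\mapsto(c\zeta_+,\zeta_-/c)$, $c>0$, conjugate $\phi^t_H$ to $\phi_H^{c^2t}$ in $\cG$. So $\|\psi\|=\|\phi_H^1\|$.
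\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:reeb}]
Let $\kappa>b_{\uw}$. Consider the linear forms $l_0(x)=\sum x_i$ and $l_j(x)=\kappa\langle\lambda^j,x\rangle$, $0<j<k$. Their coefficients are positive, and on $\mathcal P$ we have $l_0<l_j$ for $j>0$. We smooth their minimum by setting
\[
h(x)=\int\min_{0\leq j<k}\big(\tau_jl_j(x)\big)\,\prod_j\chi(\tau_j)\,d\tau_j,
\]
where $\chi$ is a smooth probability density with mean $1$, supported close to $1$. The function $h$ is smooth, as one sees by taking the $\tau_jl_j(x)$ as variables of integration. It is homogeneous of degree one, has positive partial derivatives, satisfies $h\leq\min_jl_j\leq\kappa a$, and equals $l_0$ near $\mathcal P$.

The sets $\{x_j>v_{ij}x_i\}$ cover the complement of $\mathcal P$ in the simplex. A partition of unity on the simplex thus gives $l_0=h+\sum h_{ij}$, where $h_{ij}$ is a function of $x$ with compact support in $U_{ij}$. As $l_0$ generates the standard Reeb flow, Lemma~\ref{lem:slow} gives
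\begin{equation}\label{eq:split}
\|r_T\|\leq\frac{\kappa T}{2\pi}+1+\sum_{i\neq j}\|\phi^T_{h_{ij}}\|.
\end{equation}
By Lemmas~\ref{lem:displace} and \ref{lem:probe}, $\limsup_{T\to\infty}\|\phi^T_{h_{ij}}\|/T\leq C/(m\tau)$ for every $m$. The last sum is therefore $o(T)$. Since $\kappa>b_{\uw}$ is arbitrary, the upper bound follows.

All the coordinates of a point of $\mathcal P$ are positive. If the weights are not all congruent, every $\lambda^j$ has all its entries at least $1/k$ and one entry greater than $1/k$. Then $a>1/k$ on the compact set $\mathcal P$, that is, $b_{\uw}<k$.

Finally, suppose that every weight is congruent to $\pm w_1$. If they are all congruent, the lower bound equals the length of the Reeb flow and we are done. Otherwise $v_{ij}=1$ whenever $w_i\equiv-w_j$, and the inequalities $x_j\leq x_i$ for these pairs force all the $x_i$ to be equal. So $\mathcal P$ is the barycenter, $b_{\uw}=n/a_{\uw}$, and only pairs with $v_{ij}=1$ are needed in \eqref{eq:split}. Given $T$ and $\kappa$, apply Lemmas~\ref{lem:displace} and \ref{lem:probe} with $m\geq T/\tau$. They bound each $\|\phi^T_{h_{ij}}\|$ by a constant that depends on neither $T$ nor $\kappa$. Letting $\kappa$ decrease to $n/a_{\uw}$, we obtain $\|r_T\|\leq nT/(2\pi a_{\uw})+O(1)$, which matches the lower bound.
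\end{proof}

\end{document}
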